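\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Determining the $D\bar D$ $[X(3700)]$ pole from anisotropic femtoscopic correlations without a source model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The femtoscopic signatures proposed for the $X(3700)$ rely on a model of the emitting source. We show that this is unavoidable for the angle-averaged $D^0\bar D^0$ correlation function: binding energies of 35 and 9 MeV give exactly the same curve for two suitable sources. The dependence on the direction of the relative momentum removes the ambiguity. Its harmonics obey convergent sum rules, and the ratio of two of them gives the binding energy of a stable state, whatever the source and the channel weights. This is exact for coupled-channel contact interactions with physical thresholds and Coulomb forces. For a decaying isoscalar state, two weighted sum rules fix the mass and width uniquely, under a sign condition met by elongated Gaussian sources. For a state bound by a local potential of range $b$, the hexadecapole gives the binding energy with an error of order $b^3$.
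\end{abstract}

\maketitle

\section{Introduction}

Many hadrons found since the $X(3872)$ lie close to a two-meson threshold and are candidates for hadronic molecules~\cite{Guo}. The lightest hidden-charm member of this family would be a scalar, isoscalar $D\bar D$ bound state, the $X(3700)$. It was predicted in unitarized coupled-channel models~\cite{Gamermann} and from heavy-quark symmetry~\cite{Nieves}. One lattice calculation finds a shallow state~\cite{Prelovsek}, another does not~\cite{Wilson}, and experimental searches are still being proposed~\cite{Sobrinho}.

Femtoscopy gives access to such near-threshold interactions~\cite{Fabbietti} and has reached the charm sector~\cite{ALICE}. Abreu and Torres-Rincon~\cite{ATR} calculated the $D^0\bar D^0$ and $D^+D^-$ correlation functions (CFs) for poles near 3699 and 3725 MeV, with widths up to 39 MeV. They identified a low-momentum dip as the signature of the state, assuming a spherical Gaussian source and equal channel weights. Later, Zhao \textit{et al.}~\cite{Zhao} obtained the $D\bar D$ source from a transport model and found it markedly non-Gaussian in peripheral collisions. Inverse analyses of related systems fit the pole together with a Gaussian radius~\cite{Ikeno,Albaladejo}, and the angle-averaged CF is now available for L\'evy sources~\cite{Nagy}. All these approaches need a parametrization or a calculation of the source. The angle-averaged CF is also sensitive to the wave function at short distances~\cite{Epelbaum}.

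Two earlier ideas are close to ours. Mr\'owczy\'nski's completeness sum rule~\cite{Mrowczynski} relates the integral of the CF over $d^3k$ to the formation rate of bound states. That rate depends on the source, the integral generally needs a regulator~\cite{Maj}, and the absorptive case was left open in Ref.~\cite{Kuros}. Danielewicz and Pratt~\cite{DP} expanded the CF in angular harmonics and showed that even $S$-wave scattering generates all of them. Their aim was to image an unknown source with a known interaction.

Here we use these harmonics to determine the pole when the source is unknown. The source only has to be nonspherical in the pair rest frame, as it generally is for a moving pair. If $C_\ell(k)$ is an even harmonic of the $D^0\bar D^0$ CF and $m$ is the $D^0$ mass, a single stable state generated by contact forces has the binding energy
\begin{equation}
B=-\frac1m\,
\frac{\int_0^\infty dk\,k^{2-\ell}\,C_\ell(k)}{\int_0^\infty dk\,k^{-\ell}\,C_\ell(k)},
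\qquad \ell=2,4,\dots
\label{main}
\end{equation}
We derive this relation, extend it to a state of arbitrary width, and bound its range corrections. To our knowledge, sum rules of this kind have not been given before.

Section~\ref{amp} introduces the amplitudes. Section~\ref{cf} exhibits the ambiguity of the angle-averaged CF and obtains the harmonics. The sum rules are derived in Sec.~\ref{sr}, and Sec.~\ref{conc} discusses their scope. The appendices treat finite-range potentials and a Gaussian example.

\section{Scattering amplitudes}\label{amp}

We consider nonrelativistic $S$-wave contact interactions among the channels $a=0,+,s$, which stand for $D^0\bar D^0$, $D^+D^-$ and $D_s^+D_s^-$, with meson masses $m_a$. The energy $E=k^2/m$ is measured from the neutral threshold, so the thresholds lie at $\Delta_a=2(m_a-m)$. The elastic $D^0\bar D^0$ amplitude is
\begin{equation}
f=\big[(\hat\Lambda-\hat\gamma)^{-1}\big]_{00}.
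\label{fgen}
\end{equation}
The constant symmetric matrix $\hat\gamma$ contains both isoscalar and isovector forces. Annihilation into lighter mesons gives it a positive semidefinite imaginary part. The diagonal matrix $\hat\Lambda$ contains the subtracted loop functions: $\Lambda_0=-ik$ and, with the Coulomb force summed to all orders~\cite{Kong},
\begin{equation}
\Lambda_a=\frac{m_a}{m}\left\{\kappa_a+2\beta_a\left[\psi\Big(1-\frac{\beta_a}{\kappa_a}\Big)+\ln\frac{\kappa_a}{\beta_a}\right]\right\},
\qquad a=+,s .
\end{equation}
Here $\kappa_a=\sqrt{m_a(\Delta_a-E)}$, $\beta_a=\alpha m_a/2$ is the Bohr momentum, and $\psi$ is the digamma function.

Up to a real constant, $-\Lambda_a$ is a positive multiple of the free or Coulomb resolvent at zero separation. Hence $\im\Lambda_a<0$ for $\im E>0$. Below the neutral threshold, where $k=i\kappa$, each $\Lambda_a$ is real, analytic and strictly increasing in $\kappa$. The atomic levels play no role there, since they lie within 30 keV of the charged thresholds.

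We exclude the accidental cases in which $f$ has a pole or a zero exactly at $k=0$, and we shall need two properties.
\begin{itemize}
\item[(i)] The amplitude is analytic in the quadrant $\re k>0$, $\im k>0$, because $\im(\hat\gamma-\hat\Lambda)$ is positive definite there. It is meromorphic around the positive imaginary axis.
\item[(ii)] In this quadrant $|f|\le1/\re k$, and $f=O(1/|k|)$ at infinity.
\end{itemize}
To see (ii), let $x$ be the neutral column of $(\hat\Lambda-\hat\gamma)^{-1}$. Then
$\im f=x^\dagger\im(\hat\gamma-\hat\Lambda)\,x\ge\re k\,|f|^2$, which is the first bound. It gives the decay for $\arg k\le\pi/4$. In the rest of the quadrant the decay follows from the linear growth of all the $\Lambda_a$.

When only the isoscalar force is kept, as in Ref.~\cite{ATR}, and the distant channels are absorbed into a constant, Eq.~(\ref{fgen}) reduces to a form familiar from the $X(3872)$~\cite{Braaten},
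\begin{equation}
f=\frac1{u-\gamma},\qquad u=\Lambda_0+\Lambda_+,\qquad \im\gamma\ge0 .
\label{fiso}
\end{equation}
The real and imaginary parts of $\gamma$ play the roles of the parameters $a_{D\bar D}$ and $v$ of Ref.~\cite{ATR}. The pole $k=i\kappa_X$ solves $u=\gamma$, and
\begin{equation}
m_X-\frac i2\Gamma_X=2m-\frac{\kappa_X^2}{m}.
\end{equation}
Thus $\gamma$ fixes the mass, width, residue and scattering length. In the isospin limit without Coulomb forces, $f=\frac12(-\kappa_X-ik)^{-1}$. The two stable poles of Ref.~\cite{ATR} then correspond to $\kappa_X\simeq1.3$ and $0.65~\mathrm{fm}^{-1}$, that is, to binding energies of about 35 and 9 MeV.

\section{Correlation Function}\label{cf}

We use the coupled-channel Koonin--Pratt formula~\cite{KP,Haidenbauer},
\begin{equation}
C(\bm k)=\sum_a w_a\int d^3r\,S_a(\bm r)\,|\Psi_a(\bm k;\bm r)|^2 ,
\end{equation}
where the sum may include light channels and $w_0=1$. The neutral source $S\equiv S_0$ is normalized and, as usual, independent of $\bm k$. We denote averages over it by $\langle\cdots\rangle$.

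For contact forces $\Psi_0^*=e^{-i\bm k\cdot\bm r}+fe^{ikr}/r$~\cite{LL}. The other components are pure $S$ waves and do not depend on $\hat{\bm k}$. Therefore
\begin{equation}
C(\bm k)=1+D(k)+2\re\left[f(k)\left\langle\frac{e^{ikr+i\bm k\cdot\bm r}}{r}\right\rangle\right].
\label{C3d}
\end{equation}
The isotropic function $D(k)$ collects $|f|^2\langle r^{-2}\rangle$ and all the contributions of the other channels.

\subsection{Ambiguity of the angle-averaged CF}

Take the isospin limit, a real $\kappa_X>0$, and equal weights and spherical sources for the two $D\bar D$ channels. Then $D=2|f|^2\langle r^{-2}\rangle$, and Eq.~(\ref{C3d}) becomes
\begin{equation}
\bar C(k)=1+\frac{2\pi}{k^2+\kappa_X^2}\int_0^\infty dr\,S(r)\Big(\cos2kr-\frac{\kappa_X}{k}\sin2kr\Big).
\label{Cbar}
\end{equation}
Define
\begin{equation}
y(r)=\int_r^\infty dr'\,e^{-2\kappa_X(r'-r)}S(r')-\frac{c}{4\kappa_X}e^{-2\kappa_Xr},
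\qquad c=4\kappa_X\int_0^\infty dr\,e^{-2\kappa_Xr}S(r).
\label{ydef}
\end{equation}
Then $y(0)=0$ and $S=2\kappa_Xy-y'+c\,e^{-2\kappa_Xr}$. The exponential term integrates to zero in Eq.~(\ref{Cbar}). An integration by parts of the other two gives
\begin{equation}
\bar C(k)=1-\frac{4\pi}{k}\int_0^\infty dr\,y(r)\sin2kr ,
\end{equation}
in which $\kappa_X$ no longer appears explicitly. The same CF is therefore produced by a state with another binding momentum $\tilde\kappa>0$ and the source
\begin{equation}
\tilde S=2\tilde\kappa\,y-y'+\tilde c\,e^{-2\tilde\kappa r}.
\end{equation}
This source is normalized if $\tilde c=\tilde\kappa^3[c/\kappa_X^3+2(\kappa_X-\tilde\kappa)\bar y/\pi]$, where
\begin{equation}
\bar y=\int d^3r\,y=\frac1{2\kappa_X}-\frac{\langle r^{-1}\rangle}{2\kappa_X^2}+\frac{\langle r^{-2}\rangle}{4\kappa_X^3}-\frac{\pi c}{2\kappa_X^4}.
\end{equation}
It remains to check positivity. If $S$ is decreasing, the first term of $y$ is at most $S/2\kappa_X$. For $\tilde\kappa<\kappa_X$ this gives
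\begin{equation}
\tilde S\ge\frac{\tilde\kappa}{\kappa_X}S+\tilde c\,e^{-2\tilde\kappa r}-\frac{\kappa_X+\tilde\kappa}{2\kappa_X}\,c\,e^{-2\kappa_Xr}.
\end{equation}

Now take $\kappa_X=1.3~\mathrm{fm}^{-1}$ and $\tilde\kappa=\kappa_X/2$, so that $\tilde c\ge3c/4$ is sufficient. For the Gaussian $S_G=(4\pi R^2)^{-3/2}e^{-r^2/4R^2}$ one has $\langle r^{-1}\rangle=1/(\sqrt\pi R)$, $\langle r^{-2}\rangle=1/(2R^2)$ and
$c=\kappa_Xe^{4\kappa_X^2R^2}\mathrm{erfc}(2\kappa_XR)/(2\pi R^2)$. Then $R^3(c,\tilde c)=(0.0421,\,0.0338)$ for $R=1$ fm and $(0.0441,\,0.289)$ for $R=2$ fm, and $\tilde S$ is positive in both cases. Unless the source is constrained independently, even a perfect measurement of $\bar C$ cannot separate binding energies of 35 and 9 MeV.

\subsection{Angular harmonics}

We return to the general case. Let $Y_\ell$ be any real spherical harmonic of even degree $\ell\ge2$, and define
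\begin{equation}
C_\ell(k)=\int\frac{d\Omega_k}{4\pi}\,Y_\ell(\hat{\bm k})\,C(\bm k),\qquad
s_\ell(r)=\int d\Omega_r\,Y_\ell(\hat{\bm r})\,S(\bm r).
\end{equation}
The projection removes $D(k)$, and the expansion of the plane wave gives (cf.\ Refs.~\cite{DP,Nagy})
\begin{equation}
C_\ell(k)=2\re\big[f(k)A_\ell(k)\big],\qquad
A_\ell(k)=i^\ell\int_0^\infty dr\,r\,s_\ell(r)\,j_\ell(kr)\,e^{ikr}.
\label{Cl}
\end{equation}
The weights and the sources of all other channels have dropped out. Short distances are also suppressed, because $s_\ell=O(r^\ell)$ for a smooth source. At fixed $k$, a bounded change of the reduced $S$-wave function at $r<b$ changes $C_\ell$ by $O(b^{2\ell+2})$, whereas it changes $\bar C$ by $O(b)$.

We assume only that $\langle r^{-2}\rangle$ and $\langle r^{\ell-1}\rangle$ are finite. For $\im x\ge0$, the explicit form of $j_\ell$ gives $|j_\ell(x)e^{ix}|\le\mathrm{const}\times\min(|x|^\ell,|x|^{-1})$. Hence $A_\ell$ is analytic in the upper half-plane, is continuous on the real axis, and obeys
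\begin{equation}
|A_\ell(k)|\le\mathrm{const}\times\min\big(|k|^\ell,|k|^{-1}\big).
\label{Abound}
\end{equation}
On the imaginary axis it is real:
\begin{equation}
A_\ell(i\kappa)=\int_0^\infty dr\,r\,s_\ell(r)\,p_\ell(\kappa r),\qquad
p_\ell(x)=\frac{(2x)^\ell}{\ell!}\int_0^1dt\,t^\ell(1-t)^\ell e^{-2xt}>0 .
\label{Aimag}
\end{equation}

In particular, $A_\ell(i\kappa)$ has no zero at $\kappa>0$ if $s_\ell$ keeps one sign and is not identically zero. This holds for every centered nonspherical Gaussian if we take $Y_\ell\propto P_\ell(\cos\theta)$, with $\theta$ measured from a longest axis. Indeed, at fixed $r$ and azimuth the source is proportional to $e^{\tau\cos^2\theta}$ with $\tau\ge0$, and $\int_{-1}^1z^{2q}P_\ell(z)dz$ is zero for $2q<\ell$ and positive otherwise. It also holds for any mixture of Gaussians sharing that axis.

\section{Sum rules}\label{sr}

Let $W(k)$ be a weight that is real on the positive axis, analytic in the first quadrant and bounded at infinity. Let $n\ge0$ be an integer such that $k^{\ell-2n}W$ is bounded near the origin. By (i), (ii) and Eq.~(\ref{Abound}), the function $k^{-2n}WfA_\ell$ is analytic in the quadrant, bounded at the origin and $O(|k|^{-2})$ at infinity. The bound $|f|\le1/\re k$ lets us approach the real axis by dominated convergence, even at the atomic resonances.

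We can thus rotate the integral of this function from the real to the imaginary axis. Taking twice the real part gives
\begin{equation}
\int_0^\infty\frac{dk}{k^{2n}}\,W(k)\,C_\ell(k)
=-2\int_0^\infty\frac{d\kappa}{(-\kappa^2)^n}\,A_\ell(i\kappa)\,\im\big[Wf\big]_{k=i\kappa+0}.
\label{master}
\end{equation}
The left side is measured above threshold, while the right side involves only the amplitude below it.

\subsection{Stable state}

Take $W=1$ and define
\begin{equation}
M_n=\int_0^\infty\frac{dk}{k^{2n}}\,C_\ell(k),\qquad n=0,1,\dots,\ell/2 .
\end{equation}
For real $\hat\gamma$, the amplitude is real below threshold except at bound-state poles. There $f\simeq Z/(-ik-\kappa_X)$, where $Z$ is the $D^0\bar D^0$ probability of the state, so that $\im f=\pi Z\,\delta(\kappa-\kappa_X)$. Equation~(\ref{master}) becomes
\begin{equation}
M_n=-2\pi\sum_{\text{bound states}}\frac{Z\,A_\ell(i\kappa_X)}{(-\kappa_X^2)^n}.
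\label{moments}
\end{equation}

Without a bound state all the $M_n$ vanish, for every source and however close a virtual state may be. The quadrupole must then change sign at least twice, unless it is identically zero. Indeed, no sign change would give $M_0\ne0$, and a single one at $k_0$ would give $M_0-k_0^2M_1\ne0$.

With one bound state, the source enters only through the common factor $A_\ell(i\kappa_X)$. If this factor is nonzero, it cancels in a ratio, as the couplings do in QCD sum rules~\cite{SVZ}:
\begin{equation}
mB=\kappa_X^2=-\frac{M_{n-1}}{M_n},\qquad n=1,\dots,\ell/2 .
\label{ratio}
\end{equation}
The choice $n=\ell/2$ is Eq.~(\ref{main}). The result holds for the general amplitude~(\ref{fgen}), with its isovector force, threshold splitting, Coulomb forces and $D_s\bar D_s$ channel. It is unaffected by a constant purity factor or by any isotropic additive background. All harmonics, collision systems and pair-momentum bins must give the same $B$, which provides a test of the assumptions.

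\subsection{Decaying state}

With annihilation, $\im f$ is spread along the imaginary axis, and the ratio~(\ref{ratio}) depends on the source. This dependence is removed by a weight of the Omn\`es type~\cite{Omnes}, built from the phase below threshold:
\begin{equation}
W(k)=\exp\left[\frac2\pi\int_0^\infty d\kappa\,\frac{\kappa\,\varphi(\kappa)}{\kappa^2+k^2}\right],
\qquad \varphi(\kappa)=\arg f(i\kappa+0)\in[0,\pi].
\label{W}
\end{equation}
At large $\kappa$ one has $\varphi=O(\kappa^{-1})$ and $d\varphi/d\kappa=O(\kappa^{-2})$, so $W\to1$ at infinity. Near the origin $|W|\sim|k|^{-2\varphi(0)/\pi}$, which is at most $O(|k|^{-2})$. On the imaginary axis $\arg W=-\varphi$. If $f$ has a pole or a zero there, the jump of $\varphi$ gives $W$ a compensating zero or pole. Hence $Wf$ is real on that axis, and Eq.~(\ref{master}) gives
\begin{equation}
\int_0^\infty\frac{dk}{k^{2n}}\,W(k)\,C_\ell(k)=0,\qquad n=0,\dots,\ell/2-1,
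\label{null}
\end{equation}
for every source and every amplitude~(\ref{fgen}). For a stable state in Eq.~(\ref{fiso}), $W=1+\kappa_X^2/k^2$ and we recover Eq.~(\ref{ratio}).

We now show that two of these conditions determine the amplitude~(\ref{fiso}). Let $W_{\gamma'}$ be the weight for a trial value $\gamma'$, with $\im\gamma'\ge0$. Choose two integrals of the form~(\ref{null}) and call them $N_1(\gamma')$ and $N_2(\gamma')$. Let $h_1$ and $h_2$ be their functions $k^{-2n}A_\ell(k)$.

\emph{Suppose that, for $k=i\kappa$ with $\kappa>0$, $h_1$ has no zero and $h_2/h_1$ is strictly monotonic. If the true amplitude has $\im\gamma>0$ or a stable bound state, the only solution of $N_1=N_2=0$ is $\gamma'=\gamma$.}

That $\gamma'=\gamma$ is a solution is Eq.~(\ref{null}), so let $\gamma'\ne\gamma$. If both are real, the trial weight is either $1$ or $1+\kappa'^2/k^2$ with $\kappa'\ne\kappa_X$. Then $N_1=-2\pi Z\,h_1(i\kappa_X)W_{\gamma'}(i\kappa_X)\ne0$.

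Otherwise, $\im[W_{\gamma'}f]=|W_{\gamma'}f|\sin(\varphi_\gamma-\varphi_{\gamma'})$ has the sign of
\begin{equation}
\im\big[(u-\gamma^*)(u-\gamma')\big]=(\im\gamma-\im\gamma')\,u(i\kappa)+\im(\gamma^*\gamma').
\label{sign}
\end{equation}
This is an affine function of $u$ that is not identically zero. Since $u$ increases with $\kappa$, it changes sign at most once. If it does not change sign, the right side of Eq.~(\ref{master}) has an integrand of one sign, and $N_1\ne0$.

If it changes sign at $\kappa_0$, choose the real number $\xi$ so that $h_2-\xi h_1$ vanishes at $i\kappa_0$. This combination changes sign there and nowhere else, so its product with Eq.~(\ref{sign}) has one sign. When $f$ has a pole on the axis, Eq.~(\ref{sign}) shows that $\kappa_0=\kappa_X$, and the pole is cancelled. Thus $N_2-\xi N_1\ne0$, which completes the proof.

The hypothesis can be met in two ways.
\begin{itemize}
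\item \textit{One harmonic with $\ell\ge4$, with $s_\ell$ of one sign.} Two consecutive values of $n$ give $h_2/h_1=-1/\kappa^2$.
\item \textit{The quadrupoles of two sources.} It suffices that $s_2^{(1)}>0$ and that $s_2^{(2)}/s_2^{(1)}$ be monotonic in $r$ and not constant. The profiles of Appendix~\ref{gauss} with two different radii are an example.
\end{itemize}
To verify the second case, note that $h_2/h_1$ is the mean of $s_2^{(2)}/s_2^{(1)}$ with the weight $r\,s_2^{(1)}(r)\,p_2(\kappa r)$. The function $x^\ell t^{\ell+1}(1-t)^\ell e^{-2xt}$ is log-concave in $(\ln x,\ln t)$. Integration over one variable preserves log-concavity~\cite{Prekopa}, so $\ln p_\ell$ is concave in $\ln x$. It is strictly so, being analytic and not linear. Thus $p_2(\kappa_2r)/p_2(\kappa_1r)$ strictly decreases with $r$ for $\kappa_2>\kappa_1$, and the mean is strictly monotonic in $\kappa$ by Chebyshev's integral inequality.

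In either case, the mass, width, residue and scattering length of the $X(3700)$ follow from two equations that contain no source parameter.

\subsection{Range corrections and size of the signal}

Since $C_\ell=O(k^{-2})$, the momenta above $k_{\max}$ contribute $O(k_{\max}^{-2n-1})$ to $M_n$. The moment $M_0$ thus converges slowly, and it should be expected to receive large corrections, of first order in the range $b$ of the force.

The moments with $n\ge1$ are better protected. In Appendix~\ref{range} we consider a real local potential with one bound state and keep all partial waves. We prove that, as $b\to0$ at fixed $\kappa_X$ and fixed source with $A_4(i\kappa_X)\ne0$,
\begin{equation}
-\frac{\int_0^\infty dk\,k^{-2}\,C_4(k)}{\int_0^\infty dk\,k^{-4}\,C_4(k)}=\kappa_X^2+O(b^3).
\label{b3}
\end{equation}
The effective range changes the scattering length and the residue at first order, but it does not have to be known in Eq.~(\ref{b3}). For vector-meson exchange the nominal parameter $(\kappa_X/m_\rho)^3$ lies between $0.005$ and $0.04$. Its coefficient depends on the source, and we have not evaluated it.

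Table~\ref{tab} illustrates the size of the quadrupole for a Gaussian with radii $R_z=R(1+\epsilon)$ and $R_\perp=R(1-\epsilon/2)$. A moderate deformation gives a signal at the percent level. At $k=0.5~\mathrm{fm}^{-1}$ the quadrupoles of the two bound states differ by a factor of three, while Eq.~(\ref{Cbar}) gives the almost equal values $\bar C=0.844$ and $0.843$ for this radius.

\begin{table}[ht]
\caption{The quadrupole $C_2/\epsilon$ from Eqs.~(\ref{Cl}) and~(\ref{A2}), with $Y_2=5P_2$, $R=1$ fm and $f=\frac12(-\kappa_X-ik)^{-1}$. Momenta are in $\mathrm{fm}^{-1}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
 & $k=0.25$ & $0.5$ & $1.0$ & $1.5$\\ \hline
$\kappa_X=1.3$ (bound) & $0.021$ & $0.026$ & $-0.064$ & $-0.070$\\
$\kappa_X=0.65$ (bound) & $0.045$ & $0.078$ & $-0.040$ & $-0.067$\\
$\kappa_X=-0.65$ (virtual) & $-0.018$ & $0.084$ & $0.122$ & $0.004$
\end{tabular}
\end{ruledtabular}
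\end{table}

\section{Conclusions}\label{conc}

The angle-averaged $D^0\bar D^0$ CF does not determine the $X(3700)$ pole unless the source is constrained. Its angular harmonics do. For contact interactions, their moments vanish when there is neither a bound state nor annihilation, and their ratio gives the binding energy of a stable state. For a decaying isoscalar state, two weighted moments fix the complex pole uniquely. The source profile, the channel weights and the identity of the decay channels are not needed.

The method has limitations. It rests on the Koonin--Pratt formula with a momentum-independent source, and anisotropic nonfemtoscopic backgrounds must be subtracted. The requirement $\langle r^{\ell-1}\rangle<\infty$ excludes untruncated L\'evy tails for $\ell\ge4$. The harmonics are much smaller than the dip of Ref.~\cite{ATR}, so they demand more data, and we have made no sensitivity study. The range bound~(\ref{b3}) is proved only for a stable state in a local potential, and the width determination only for the amplitude~(\ref{fiso}).

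As in Ref.~\cite{ATR}, we have also left out the charmonia, of which the $\psi(2S)$ lies 44 MeV below threshold. Each further bound state adds a term to Eq.~(\ref{moments}). One with a known binding momentum $\kappa_\psi$ is eliminated by using $M_n+\kappa_\psi^2M_{n+1}$, at the cost of one more moment.

The derivation uses only analyticity and the absence of a Coulomb force in the observed channel. It could therefore be tested on neutron--proton pairs, for which Eq.~(\ref{b3}) should approximately return the deuteron binding energy.

\appendix

\section{Local potentials of finite range}\label{range}

Consider one channel with $U(r)\equiv mV(r)=\lambda b^{-2}v(r/b)$, where $v$ is real, bounded and zero for $r>b$. Let $\lambda_c$ be the strength at which the first bound state appears. As $b\to0$, we let $\lambda\to\lambda_c$ so that the only bound state has a fixed $\kappa_X$. In the isospin limit, with an isoscalar force and equal sources, $C_{D^0\bar D^0}-1$ is half of the single-channel $C-1$, so the ratio~(\ref{b3}) is the same.

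We write $\Psi^*=e^{-i\bm k\cdot\bm r}+\chi$. Then
\begin{equation}
C(\bm k)=1+2\re I+Q,\qquad I=\langle e^{i\bm k\cdot\bm r}\chi\rangle,\qquad Q=\langle|\chi|^2\rangle ,
\end{equation}
where $\chi=-G_0U\Psi^*$ and $G_0=e^{ik|\bm r-\bm r'|}/(4\pi|\bm r-\bm r'|)$.

We use the following standard facts~\cite{Newton,Khuri}. The operator $G_0U$ is compact on the continuous functions in the ball $r\le b$, and it is entire in $k$. For $\im k\ge0$, $1+G_0U$ is invertible except at bound states and zero-energy resonances. Moreover, $\|(G_0U)^2\|\to0$ for real $k\to\pm\infty$. The $S$-wave Jost function $F$ is entire, tends to one at large real $k$ and has no real zero except possibly at $k=0$, where a zero is simple.

\textit{Interference term.} The function $\eta=e^{i\bm k\cdot\bm r}\Psi^*$ satisfies $\eta=1-K\eta$, with
\begin{equation}
K(\bm r,\bm r')=\frac{e^{ik[\,|\bm r-\bm r'|+\hat{\bm k}\cdot(\bm r-\bm r')]}}{4\pi|\bm r-\bm r'|}\,U(r').
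\end{equation}
The bracket is nonnegative, so $K$ is bounded for $\im k\ge0$. This is the mechanism behind forward dispersion relations~\cite{Khuri}. On the ball $K$ is similar to $G_0U$, and isometrically so for real $k$. The bounded analytic function $K^2$ therefore tends to zero at both ends of the real axis, and hence throughout the half-plane by the Phragm\'en--Lindel\"of principle. It follows that $I$ is bounded at infinity and analytic in the half-plane, except for the pole at $i\kappa_X$. It is real on the imaginary axis.

The direction $\hat{\bm k}$ enters $I$ only through $k\hat{\bm k}$ in the two plane waves. In a Taylor expansion in this vector, the terms of order below $\ell$ are removed by the projection on $Y_\ell$. The remainder is $O(|k|^\ell\langle(r+b)^{\ell-1}\rangle)$, since the decay of $G_0$ compensates the growth of $e^{i\bm k\cdot\bm r}$ for $\im k>0$. Hence $I_\ell=O(k^\ell)$.

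Near the pole, $\chi\simeq Z\phi(r)/[r(-ik-\kappa_X)]$. Here $\phi$ is the reduced bound-state wave function, equal to $e^{-\kappa_Xr}$ for $r>b$, and $Z^{-1}=2\kappa_X\int_0^\infty\phi^2dr$. Rotating the contour as in Sec.~\ref{sr} gives the exact relation
\begin{equation}
M_n=-\frac{2\pi Z\tilde A_\ell}{(-\kappa_X^2)^n}+q_n,\qquad
q_n=\int_0^\infty\frac{dk}{k^{2n}}\,Q_\ell(k),\qquad 1\le n\le\ell/2,
\label{exact}
\end{equation}
where $\tilde A_\ell=\int_0^\infty dr\,r\,s_\ell\,p_\ell(\kappa_Xr)\,e^{\kappa_Xr}\phi(r)$. By scaling, $\phi$ stays bounded as $b\to0$. Thus $Z\tilde A_\ell\to A_\ell(i\kappa_X)$.

\textit{Quadratic term.} The partial wave $\chi_L$ is a harmonic of degree $L$ in $\hat{\bm k}$. A product $\chi_L^*\chi_{L'}$ therefore contributes to $\ell=4$ only if $L+L'\ge4$. Writing $\chi_{\ge L}$ for the sum of the waves from $L$ upward, $Q_4$ is the projection of
\begin{equation}
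\big\langle|\chi_{\ge2}|^2+2\re\chi_1^*\chi_{\ge3}+2\re\chi_0^*\chi_{\ge4}\big\rangle .
\label{Q4}
\end{equation}
Below, $k$ is real and $\lesssim$ denotes a bound with a constant independent of $k$, $r$ and small $b$.

After rescaling $r$ by $b$, the operator $1+G_0U$ depends only on $kb$ and $\lambda$. At $\lambda_c$ it is invertible on functions with zero angular average for every real $kb$, because the centrifugal barrier excludes a zero-energy state with $L\ge1$. By continuity and the high-energy limit, this inverse is uniformly bounded for $\lambda$ near $\lambda_c$. In the ball, the waves $\ge L$ of the plane wave add up to $O(\min(1,kb)^L)$. Also $\int d^3r'\,|G_0U|\lesssim b/(r+b)$. Hence
\begin{equation}
|\chi_{\ge L}|\lesssim\min(1,kb)^L\,\frac{b}{r+b},\qquad L=1,\dots,4 .
\end{equation}
The bound for $L=1$ also holds for $\chi_1=\chi_{\ge1}-\chi_{\ge2}$.

The $S$ wave is the regular solution, which is $O(r)$, divided by $rF$. As a function of $z=kb$, the quotient $F/(z-i\kappa_Xb)$ is continuous in $(z,\lambda)$ and has no real zero at $\lambda_c$. Together with $F\to1$, this gives $1/|F|\lesssim1+1/(b\sqrt{k^2+\kappa_X^2})$. Therefore
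\begin{equation}
|\chi_0|\lesssim\frac{b+(k^2+\kappa_X^2)^{-1/2}}{r+b}.
\end{equation}
Inserting these bounds into Eq.~(\ref{Q4}), we obtain
\begin{equation}
|Q_4(k)|\lesssim\langle r^{-2}\rangle\,\min(1,kb)^4\left[b^2+\frac{b}{\sqrt{k^2+\kappa_X^2}}\right].
\end{equation}
Splitting the integrals at $k=1/b$ gives $q_1=O(b^3)$ and $q_2=O(b^5|\ln\kappa_Xb|)$. The pole terms of Eq.~(\ref{exact}) have nonzero limits, and their ratio is exactly $-\kappa_X^2$. This proves Eq.~(\ref{b3}).

\section{Quadrupole of a deformed Gaussian source}\label{gauss}

To first order in $\epsilon$, the source of Table~\ref{tab} is $S=S_G\,[1+\epsilon\,r^2P_2(\cos\theta)/(2R^2)]$. With $Y_2=5P_2$, this gives $s_2=2\pi\epsilon\,r^2S_G/R^2$.

Using $j_2(z)=(3/z^3-1/z)\sin z-(3/z^2)\cos z$, Eq.~(\ref{Cl}) reduces to the integrals $g_n=\int_0^\infty dr\,r^ne^{-r^2/4R^2+2ikr}$ and their values at $k=0$. These are
\begin{equation}
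g_0=\sqrt\pi R\,w(x),\qquad g_1=2R^2(1+2ikg_0),\qquad g_2=2R^2(g_0+2ikg_1),
\end{equation}
with $x=2kR$ and $w(x)=e^{-x^2}\mathrm{erfc}(-ix)$. The result is
\begin{equation}
A_2(k)=\frac\epsilon R\left\{\frac i2\left[\Big(2x+\frac5x+\frac6{x^3}\Big)w(x)+\frac1x-\frac6{x^3}\right]+\frac1{\sqrt\pi}\Big(1+\frac6{x^2}\Big)\right\}.
\label{A2}
\end{equation}
It behaves as $-4\epsilon x^2/(15\sqrt\pi R)$ at small $x$ and as $i\epsilon/(2xR)$ at large $x$, in agreement with Eq.~(\ref{Abound}).

\end{document}
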